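\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\sv}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oW}{\overline W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title[Automorphisms of even Coxeter groups of large type]{Automorphisms of even Coxeter groups\\ of large type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Bahls's description of $\Aut(W)$, where $W$ is an even Coxeter group of large type whose diagram is connected and falls into at most two pieces when a vertex is deleted. The proof uses two auxiliary groups: the quotient of $W$ obtained by halving every label, and the free product generated by the centers of the edge groups. It requires no earlier rigidity theorem and yields a normal form for every automorphism.
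\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a \emph{Coxeter system} with $S$ finite, so that
$$W=\langle S \mid s^2=1,\ (st)^{m_{st}}=1 \text{ for } s\neq t\rangle ,$$
where $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ and an infinite exponent imposes no relation. The \emph{diagram} $\sv$ has vertex set $S$, and has an edge $e=\{s,t\}$ with label $m_e=m_{st}$ whenever this number is finite. The system is \emph{even} if every label is even, and of \emph{large type} if no label is $2$. We identify a subset $J\subseteq S$ with the full subgraph that it spans. We write $W_J$ for the subgroup generated by $J$, and $C(J)$ for its centralizer in $W$.

Three groups of automorphisms will appear throughout. The group $\Inn(W)$ consists of the maps $\iota_g\colon x\mapsto gxg^{-1}$. The group $\Diag(W)$ is induced by the label-preserving symmetries of $\sv$. Finally, $G=G(W)$ is the group of automorphisms $\phi$ which send each $s\in S$ to a conjugate of itself. If $\phi(s)=wsw^{-1}$, we call $w$ a \emph{conjugating word} for $s$.

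Following Bahls, we say that $\sv$ is \emph{NVB} (has no vertex branching) if $\sv\setminus\{s\}$ has at most two components for every $s\in S$. Our purpose is to give a short proof of the main theorem of \cite{Ba}.

\begin{theorem}[Bahls]\label{main}
Suppose that $(W,S)$ is even and of large type, and that $\sv$ is connected and NVB. Then
$$\Aut(W)=G\rtimes\Diag(W),$$
and $G$ has a subgroup of finite index which is a product of $\Inn(W)$ with copies of subgroups of the centralizers of vertices and edges of $\sv$.
\end{theorem}

The exact statement is Theorem \ref{exact}, which identifies these subgroups, computes the index, and gives a unique factorization of every element of $G$. The corollaries drawn in \cite{Ba} follow from it. In each of them $W$ is as in Theorem \ref{main}.

\begin{corollary}\label{c1}
$\Out(W)$ is infinite exactly when $\sv$ has a cut vertex of degree at least $3$.
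\end{corollary}

\begin{corollary}\label{c2}
If $|S|\geq3$ and $\sv$ has no cut vertex, then
$$\Aut(W)\cong\bigl(\Inn(W)\rtimes\Z_2^k\bigr)\rtimes\Diag(W),\qquad k=\sum_e(n_e-1),$$
where $n_e$ is the number of components left when both ends of the edge $e$ are deleted.
\end{corollary}

\begin{corollary}\label{c3}
$\Out(W)$ is virtually a direct product of free products of copies of $\Z_2$, and $\Aut(W)$ is finitely presented.
\end{corollary}

Let us compare the proof with earlier work. The argument of \cite{Ba} starts from the uniqueness of even diagrams \cite{Ba1}, reflection independence \cite{BaMi1}, a computation of centralizers \cite{BaMi2}, and, above all, the result of \cite{Ba2} that the vertices of a chordless circuit have a common conjugating word. It then divides $\sv$ into ``units'' and treats six kinds of adjacency between them, with the help of small cancellation theory. M\"uhlherr and Weidmann \cite{MW} prove by geometric methods that all large-type groups are rigid up to diagram twisting; they too analyze chordless circuits. Crisp \cite{Cr} uses CAT(0) geometry to describe $\Aut(W)$ for connected large-type diagrams without triangles. Fioravanti \cite{Fi} has recently proved the twist conjecture, and with it the finite generation of $\Aut(W)$, for all Coxeter groups of finite rank. These last three papers allow odd labels, which our method does not.

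We use none of these results. Let $z_e$ be the central involution of the dihedral group $W_e$. Killing every $z_e$ halves the labels and collapses each centralizer $C(s)$ to $\langle s\rangle$. A look at this quotient shows that, on a $2$-connected part of $\sv$ and up to an inner automorphism, the conjugating words may be chosen in the subgroup generated by the $z_e$. That subgroup is a free product of groups of order $2$, and its Cayley tree shows that each $z_e$ is needed at most once in each word. These two steps, Lemmas \ref{edges} and \ref{tree}, take the place of the rigidity theory of circuits and the division into units. They are the contribution of this paper.

Several other ingredients have earlier sources, although we prove them here. The plan of comparing neighboring conjugating words through centralizers, the statement of Lemma \ref{cut}, and the composition rule in Lemma \ref{kernel} come from \cite{Ba,Ba2}. Lemma \ref{cent} is a case of results of Brink \cite{Br} and of Bahls and Mihalik \cite{BaMi2}, and its proof is an induction in the manner of Deodhar \cite{De}. The use of maximal finite subgroups in Lemma \ref{split} is standard, and quotients which lower even labels appear in \cite{Mi}. Free groups generated by centers of edge groups occur, for Artin groups, in \cite{Cr}. Assigning a subtree to each generator is a device used by Mihalik and Tschantz \cite{MT}, for Bass--Serre trees of $W$.

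\section{Centralizers and the halved diagram}

From now on $(W,S)$ is even and of large type, and $\sv$ is connected. We assume $|S|\geq2$, since otherwise $\Aut(W)$ is trivial. Condition NVB is not needed before Section 4.

Let $\ell$ denote word length. We use three textbook facts, valid for all Coxeter systems of finite rank (see \cite[Chapters IV and V]{Bo} or \cite[Chapters 1, 2 and 4]{BB}).

\begin{enumerate}
\item[(C1)] Any word can be turned into a reduced word for the same element by deleting letters. A reduced word for an element of $W_J$ has all its letters in $J$, and $(W_J,J)$ is a Coxeter system with the labels inherited from $\sv$.
\item[(C2)] Each coset $W_Jw$ contains an element $y$ such that $\ell(xy)=\ell(x)+\ell(y)$ for all $x\in W_J$.
\item[(C3)] Every finite subgroup is conjugate into some finite $W_J$.
\end{enumerate}

For an edge $e=\{s,t\}$ put $z_e=(st)^{m_e/2}$. This is the longest element of $W_e$. It has length $m_e\geq4$ and generates the center of $W_e$. Define
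$$F=\langle z_e : e \text{ is an edge}\rangle,\qquad F_s=\langle z_e : s\in e\rangle .$$
Let $\oW$ be the Coxeter group on $S$ whose diagram is $\sv$ with every label halved, and let $\pi\colon W\to\oW$ be the natural map. Then $\pi(F)=1$ and $W_e\cap\ker\pi=\langle z_e\rangle$.

Call $x$ a \emph{prefix} of $w$ if $\ell(w)=\ell(x)+\ell(x^{-1}w)$. An element of a dihedral group which has both generators as prefixes is its longest element. Hence (C2) gives:
\begin{equation}\label{two}
\parbox{0.82\textwidth}{if distinct $s,t\in S$ are prefixes of $w$, then $e=\{s,t\}$ is an edge and $z_e$ is a prefix of $w$; in particular, so are $stst$ and $tsts$.}
\end{equation}

\begin{lemma}\label{free}
$F$ is the free product of the groups $\langle z_e\rangle\cong\Z_2$.
\end{lemma}

\begin{proof}
We claim that, for generators $a\neq b$ and $c\neq d$,
\begin{equation}\label{prefix}
\text{if $aba$ and $cd$ are prefixes of $w$, then $\{a,b\}=\{c,d\}$.}
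\end{equation}
Let $w$ be a shortest counterexample. If $c\neq a$, then $acac$ is a prefix of $w$ by \eqref{two}. The shorter element $aw$ then has the prefixes $cac$ and $ba$, so $c=b$. In that case $bab$ is also a prefix of $w$, by \eqref{two}, and we may exchange the names $a$ and $b$. So we may assume $c=a$, whence $d\notin\{a,b\}$. Now $b$ and $d$ are prefixes of $aw$. Thus $aw$ has the prefixes $bdb$ and $ba$, and is a shorter counterexample. This proves \eqref{prefix}.

Say that $w$ has \emph{type} $e$ if it has a prefix of length $3$ in $W_e$. Suppose that $w$ has type $f$ and that $e\neq f$. Write $w=xy$ with $x\in W_e$ and $y$ as in (C2). By \eqref{prefix}, $\ell(x)\leq1$. Hence $z_ex$ is a prefix of $z_ew$ of length at least $m_e-1\geq3$, and $z_ew$ has type $e$. Since $z_e$ itself has type $e$, induction shows that a nonempty product $z_{e_1}\cdots z_{e_n}$ with $e_i\neq e_{i+1}$ has type $e_1$. It is therefore nontrivial.
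\end{proof}

\begin{lemma}\label{cent}
For $s\in S$ we have $C(s)=\langle s\rangle\times F_s$, so that
$$\pi(C(s))=\langle s\rangle\quad\text{and}\quad C(s)\cap\ker\pi=F_s .$$
Moreover $C(e)=\langle z_e\rangle$ for each edge $e$, and $C(J)=1$ if $|J|\geq3$.
\end{lemma}

\begin{proof}
Let $1\neq w\in C(s)$. If $s$ is a prefix of $w$, then $sw$ is a shorter element of $C(s)$. If not, $sw=ws$ has length $\ell(w)+1$, so its prefixes include $s$ and the first letter $t\neq s$ of a reduced word for $w$. By \eqref{two}, $e=\{s,t\}$ is an edge, and $z_esw\in C(s)$ has length $\ell(w)+1-m_e<\ell(w)$. By induction $C(s)=\langle s\rangle F_s$. The product is direct because $\pi$ kills $F_s$ but not $s$.

For $s\neq t$, the image under $\pi$ of $C(s)\cap C(t)$ lies in $\langle s\rangle\cap\langle t\rangle=1$. Thus $C(J)=\bigcap_{s\in J}F_s$ when $|J|\geq2$. By Lemma \ref{free}, this group is generated by the $z_e$ with $J\subseteq e$.
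\end{proof}

\begin{lemma}\label{split}
$\Aut(W)=G\rtimes\Diag(W)$. If $\phi\in G$ and $e$ is an edge, then some coset $h_eW_e$ contains a conjugating word for each end of $e$.
\end{lemma}

\begin{proof}
The abelianization of $W$ is $\Z_2^S$. So distinct generators are not conjugate, and $W_e$ is conjugate into $W_f$ only if $e=f$. Since no label is $2$, the group $W_J$ is infinite when $|J|\geq3$. Every vertex lies on an edge, so by (C3) the maximal finite subgroups of $W$ are exactly the conjugates of the groups $W_e$.

An automorphism $\phi$ therefore satisfies $\phi(W_e)=h_eW_{e'}h_e^{-1}$ for some elements $h_e$ and some label-preserving permutation $e\mapsto e'$ of the edges. If $s\in e$, then $h_e^{-1}\phi(s)h_e$ is a noncentral involution of $W_{e'}$, so it is conjugate in $W_{e'}$ to a generator $\sigma(s)\in e'$. Hence $\phi$ acts on $\Z_2^S$ by a permutation $\sigma$ of $S$, and $\sigma(e)=e'$. The map $\phi\mapsto\sigma$ is a retraction of $\Aut(W)$ onto $\Diag(W)$ with kernel $G$. The second assertion is the case $\sigma=1$ of what we have just seen.
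\end{proof}

\section{Conjugating words within a block}

A \emph{block} of $\sv$ is a maximal connected subgraph having no cut vertex of its own. Each edge lies in exactly one block. A block $B$ is either a single edge, called a \emph{bridge}, or is \emph{$2$-connected}: it has at least three vertices, and $B\setminus\{s\}$ is connected for every $s$.

\begin{lemma}\label{edges}
Let $\phi\in G$ and let $B$ be a $2$-connected block.
\begin{enumerate}
\item[(a)] For each edge $e$ of $B$ there is $g_e\in W$ such that $\phi=\iota_{g_e}$ on $W_e$.
\item[(b)] For any such choice, $g_e^{-1}g_f\in F_s$ whenever $e,f$ are edges of $B$ containing $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a conjugating word $w_v$ for each $v\in S$. If $v$ lies on an edge $f$, then $w_v\in h_fW_fC(v)$ by Lemma \ref{split}, so $\pi(w_v)\in\pi(h_f)\oW_f$. Consequently
\begin{equation}\label{ratio}
\pi(w_u^{-1}w_v)\in\oW_{\{u,v\}}\quad\text{for every edge }\{u,v\}.
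\end{equation}
Let $e=\{s,t\}$, and take $w_s,w_t\in h_eW_e$. The vertex $s$ has a neighbor $r\neq t$ in $B$, and $r$ is joined to $t$ by a path avoiding $s$. By \eqref{ratio}, in the product
$$\pi(w_s^{-1}w_t)=\pi(w_s^{-1}w_r)\,\pi(w_r^{-1}w_t)$$
the first factor can be written without $t$ and the second without $s$. Deleting letters, we obtain a reduced word for $\pi(w_s^{-1}w_t)$ in which no $t$ precedes an $s$. This element lies in $\oW_e$, so by (C1) the word is $s^it^j$ with $i,j\in\{0,1\}$. Replace $w_s$ by $w_ss^i$ and $w_t$ by $w_tt^j$. Then $w_s^{-1}w_t$ lies in $W_e\cap\ker\pi=\langle z_e\rangle$ and so commutes with $t$. We may take $g_e=w_s$.

(b) Join the other end of $e$ to the other end of $f$ by a path $t_0,\dots,t_n$ in $B\setminus\{s\}$. Comparing the elements given by (a) for consecutive edges, we find that
$$g_e^{-1}g_f\in C(s)\cap C(t_0)C(t_1)\cdots C(t_n).$$
So $\pi(g_e^{-1}g_f)$ lies in $\langle s\rangle$ and can be written without $s$. It is therefore trivial, and $g_e^{-1}g_f\in F_s$ by Lemma \ref{cent}.
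\end{proof}

\begin{lemma}\label{tree}
Suppose that $\phi\in G$ fixes both ends of an edge $e_0$ of a $2$-connected block $B$. Then each $s\in B$ has a conjugating word of the form $z_{e_1}\cdots z_{e_n}$, where $n\geq0$ and $e_1,\dots,e_n$ are distinct edges of $B\setminus\{s\}$.
\end{lemma}

\begin{proof}
Take $g_{e_0}=1$ in Lemma \ref{edges}. Then $g_e\in F$ for every edge $e$ of $B$. Let $T$ be the graph with vertex set $F$ in which $g$ is joined to $gz_e$ by one edge, of \emph{color} $e$, for each edge $e$ of $\sv$. By Lemma \ref{free}, $T$ is a tree.

For $v\in B$, the coset $g_eF_v$ is the same for all edges $e$ of $B$ containing $v$, and it consists of conjugating words for $v$. It spans a subtree $T_v$, and the color of every edge of $T_v$ contains $v$. If $e=\{u,v\}$ is an edge of $B$, then $F_u\cap F_v=\langle z_e\rangle$, so
\begin{equation}\label{meet}
T_u\cap T_v\text{ is the single edge joining $g_e$ to $g_ez_e$.}
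\end{equation}

Let $w$ be the vertex of $T_s$ nearest to $1$. Consider an edge $\varepsilon$ of the geodesic from $1$ to $w$, and let $e$ be its color. The set $J=\{v\in B:\varepsilon\subseteq T_v\}$ is contained in $e$ and does not contain $s$. Suppose that $|J|\leq1$. Then $B\setminus J$ is connected, and it contains $s$ and an end of $e_0$. By \eqref{meet}, the union of the $T_v$ with $v\in B\setminus J$ is connected. It contains $1$ and $w$ but not $\varepsilon$, which is impossible in a tree.

Hence $J=e$. So $e$ is an edge of $B\setminus\{s\}$, and $\varepsilon$ is the edge described in \eqref{meet}. In particular no color occurs twice along the geodesic, and $w$ has the required form.
\end{proof}

Because the labels are even, killing the generators outside a block $B$ defines a retraction $\rho_B\colon W\to W_B$. Its kernel is the normal closure of $S\setminus B$, which $G$ preserves. We therefore have a homomorphism
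$$G\to G(W_B),\qquad \phi\mapsto\phi_B=\rho_B\circ\phi|_{W_B}.$$

\begin{corollary}\label{restrict}
For each $\phi\in G$ and each block $B$, there is $h\in W$ such that $\phi=\iota_h\circ\phi_B$ on $W_B$.
\end{corollary}

\begin{proof}
For some $g$, the map $\psi=\iota_g^{-1}\phi$ sends $W_B$ into $W_B$. This follows from Lemma \ref{split} if $B$ is a bridge, and from Lemmas \ref{edges}(a) and \ref{tree} otherwise. On $W_B$ we then have $\psi=\psi_B=\iota_{\rho_B(g)}^{-1}\phi_B$.
\end{proof}

We can now compute $G(W_B)$. Suppose first that $B=e=\{s,t\}$ is a bridge. The automorphisms of $W_e$ which fix $s$ are the maps $\delta_{e,j}\colon st\mapsto(st)^j$, with $j$ a unit modulo $m_e$. Such a $j$ is odd, and $\delta_{e,j}$ conjugates $t$ by $(ts)^{(j-1)/2}$, so $\delta_{e,j}\in G(W_e)$. It is inner exactly when $j\equiv\pm1$. Thus
\begin{equation}\label{bridge}
G(W_e)/\Inn(W_e)\cong(\Z/m_e\Z)^\times/\{\pm1\}.
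\end{equation}

Now let $B$ be $2$-connected. Given an edge $e$ of $B$ and a component $D$ of $B\setminus e$ (both ends of $e$ are deleted), let $\tau_{e,D}$ conjugate the generators in $D$ by $z_e$ and fix the other generators in $B$. On each edge this map is either $\iota_{z_e}$ or the identity, and it fixes $z_e$. So it defines an involution in $G(W_B)$, which we call an \emph{edge twist}. Let $k(B)=\sum_e(n_e-1)$, where $e$ runs over the edges of $B$ and $n_e$ is the number of components of $B\setminus e$.

\begin{proposition}\label{block}
If $B$ is $2$-connected, then $G(W_B)=\Inn(W_B)\rtimes\Z_2^{k(B)}$, and the second factor has a basis consisting of edge twists.
\end{proposition}

\begin{proof}
We may assume that $B=\sv$. Fix an edge $e_0$, and let $G_0\leq G$ be the subgroup fixing both of its ends. By Lemma \ref{edges}(a), $G=\Inn(W)G_0$. Let $\mathcal D$ be the set of pairs $(e,D)$ as above with $D\cap e_0=\emptyset$. For $e\neq e_0$ exactly one component of $B\setminus e$ meets $e_0$, so $|\mathcal D|=k(B)+1$.

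Let $\chi_e\colon F\to\Z_2$ count the occurrences of $z_e$ modulo $2$. For $\phi\in G_0$, choose the elements $g_f$ of Lemma \ref{edges} with $g_{e_0}=1$, so that all of them lie in $F$. Since $\phi(z_f)=g_fz_fg_f^{-1}$, we have $\phi(F)\subseteq F$ and $\chi_e\circ\phi=\chi_e$ on $F$.

For $s\notin e$, let $w\in F$ be a conjugating word for $s$. It is unique up to right multiplication by $F_s\leq\ker\chi_e$, so $\chi_e(w)$ does not depend on the choice. The two ends of an edge $f$ share the conjugating word $g_f$. Hence $\chi_e(w)$ depends only on the component $D$ of $B\setminus e$ containing $s$, and it vanishes if $D$ meets $e_0$. Call this value $\chi_{e,D}(\phi)$. If $w'\in F$ is a conjugating word for $s$ under $\phi'\in G_0$, then $\phi(w')w$ is one under $\phi\phi'$. Therefore
$$\chi=(\chi_{e,D})\colon G_0\to\Z_2^{\mathcal D}$$
is a homomorphism. If $\chi(\phi)=0$, the words of Lemma \ref{tree} are all empty, so $\phi=1$. The twists $\tau_{e,D}$ with $(e,D)\in\mathcal D$ lie in $G_0$ and map to the standard basis. So $\chi$ is an isomorphism.

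By Lemma \ref{cent}, $G_0\cap\Inn(W)$ is generated by $\iota_{z_{e_0}}=\prod_D\tau_{e_0,D}$. Omitting one of the twists $\tau_{e_0,D}$ from the basis thus leaves a basis for a complement to $\Inn(W)$ in $G$.
\end{proof}

\begin{remark}
A chordless circuit stays connected when the ends of any edge of $\sv$ are deleted. So each edge twist acts on it as a conjugation, and hence so does each $\phi\in G$. The fact about circuits on which \cite{Ba} is built is thus a consequence of the results above.
\end{remark}

\section{Conjugating words for adjacent blocks}

Assume from now on that $\sv$ is NVB. Then every cut vertex lies in exactly two blocks. The blocks are therefore the vertices of a tree, the \emph{block tree}, whose edges are the cut vertices of $\sv$. As its root we choose a block $B_0$ containing at most one cut vertex.

For a cut vertex $s$, let $B_s^-$ and $B_s^+$ be the two blocks containing $s$, with $B_s^-$ nearer to the root. Let $F_s^\pm$ be generated by the $z_e$ with $s\in e\subseteq B_s^\pm$. By Lemmas \ref{free} and \ref{cent},
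$$C(s)=\langle s\rangle\times(F_s^-*F_s^+).$$

\begin{lemma}\label{cut}
Suppose that $\phi\in G$ agrees with $\iota_{g_-}$ on $B_s^-$ and with $\iota_{g_+}$ on $B_s^+$. Then $g_-^{-1}g_+=u^{-1}v$ for unique elements $u\in\langle s\rangle\times F_s^-$ and $v\in F_s^+$.
\end{lemma}

\begin{proof}
Uniqueness is clear. Since $g_-^{-1}g_+\in C(s)$, we can write it as $u^{-1}hv$, with $u$ and $v$ as stated and with $h\in F_s^-*F_s^+$ either trivial or having its first syllable in $F_s^+$ and its last in $F_s^-$. The automorphism $\iota_{g_-}^{-1}\phi$ fixes $s$, so it induces an automorphism of $C(s)/\langle s\rangle=F_s^-*F_s^+$. Its image is generated by $F_s^-$ and $hF_s^+h^{-1}$.

Suppose that $h\neq1$. Then every alternating product of nontrivial elements of $F_s^-$ and elements $hyh^{-1}$, with $1\neq y\in F_s^+$, is in normal form as written. No such product is a single syllable from $F_s^+$. This contradicts surjectivity.
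\end{proof}

\section{The block tree and the structure of an automorphism}

For each cut vertex $s$ we define two subgroups of $C(s)$:
$$L_s=\begin{cases}\langle s\rangle&\text{if $B_s^-=B_0$ and $B_0$ is a bridge,}\\ \langle s\rangle\times F_s^-&\text{otherwise,}\end{cases}$$
$$R_s=\begin{cases}1&\text{if $B_s^+$ is a bridge,}\\ F_s^+&\text{otherwise.}\end{cases}$$
Each exceptional case discards a factor of order $2$, to allow for the center of a bridge group. Let
$$P=\prod_{s\text{ a cut vertex}}(L_s\times R_s).$$
An element $p=(u_s,v_s)_s$ of $P$ is a labeling of the edges of the block tree. Starting at the root, define
$$c_{B_0}=1,\qquad c_{B_s^+}=c_{B_s^-}\,u_s^{-1}v_s,$$
and let $\tau_p$ act on each block $B$ as $\iota_{c_B}$. These rules agree at the cut vertices, and each defining relation of $W$ involves a single block. So $\tau_p$ is an endomorphism of $W$.

Let $N$ be the set of those $\phi\in G$ which act on each block as conjugation by some element of $W$.

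\begin{lemma}\label{kernel}
The map $p\mapsto\tau_p$ embeds $P$ in $G$, and $N=\Inn(W)\rtimes P$.
\end{lemma}

\begin{proof}
We may assume that there is more than one block. Let $p'=(u'_s,v'_s)_s$, with associated elements $c'_B$. The composite $\tau_p\tau_{p'}$ acts on $B$ as conjugation by $d_B=\tau_p(c'_B)c_B$, and $d_{B_0}=1$. Abbreviate the subscripts $B_s^\pm$ to $\pm$. Since $u'_s\in W_{B_s^-}$ and $v'_s\in W_{B_s^+}$,
$$d_-^{-1}d_+=c_-^{-1}\tau_p(u'_s)^{-1}\tau_p(v'_s)c_+=(u'_s)^{-1}c_-^{-1}c_+v'_s=(u_su'_s)^{-1}(v_sv'_s).$$
Thus $\tau_p\tau_{p'}=\tau_{pp'}$. As the identity of $P$ gives the identity map, each $\tau_p$ is an automorphism. Clearly $\iota_g\tau_p\in N$ for all $g$ and $p$.

Now let $\phi\in N$, say $\phi=\iota_{g_B}$ on each block $B$. By Lemma \ref{cut}, $g_{B_s^-}^{-1}g_{B_s^+}=u_s^{-1}v_s$ for unique $u_s\in\langle s\rangle\times F_s^-$ and $v_s\in F_s^+$. Factorizations $\phi=\iota_g\tau_p$ correspond, by $g_B=gc_B$, to those choices of the $g_B$ for which $(u_s,v_s)_s\in P$. It remains to see that there is exactly one such choice.

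By Lemma \ref{cent}, $g_B$ is unique if $B$ is $2$-connected, while for a bridge $B=e$ there are two choices, $g_B$ and $g_Bz_e$. Membership in $P$ imposes one condition for each bridge $B$: that $v_s=1$ if $B=B_s^+$, and that $u_s\in\langle s\rangle$ if $B=B_0=B_s^-$. Switching the choice at $B=e$ multiplies $v_s$ by $z_e$ if $B=B_s^+$, multiplies $u_s$ by $z_e$ if $B=B_s^-$, and changes nothing else. So exactly one of the two choices satisfies the condition for $B$, and the conditions for the other bridges are unaffected.
\end{proof}

Next we extend automorphisms from a block $B$ to $W$. All paths from a vertex $v\in S$ to $B$ first meet $B$ at the same vertex $q(v)$, and $q$ is constant on each block other than $B$. Given $\theta\in G(W_B)$, with conjugating words $x_s\in W_B$, put
$$\hat\theta(v)=x_{q(v)}\,v\,x_{q(v)}^{-1}\qquad(v\in S).$$
This map agrees with $\theta$ on $B$ and is a conjugation on every other block, so it defines an endomorphism of $W$. The same construction applied to $\theta^{-1}$, with the conjugating words $\theta^{-1}(x_s)^{-1}$, gives its inverse. Hence $\hat\theta\in G$.

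We extend the maps $\tau_{e,D}$ and $\delta_{e,j}$ using the conjugating words given in Section 3, with $x_s=1$ for the remaining generators. Let $\theta_1,\dots,\theta_k$ list the edge twists in the bases given by Proposition \ref{block}, so that $k$ is the sum of the $k(B)$ over the $2$-connected blocks. Let $e_1,\dots,e_b$ be the bridges.

\begin{theorem}\label{exact}
There is an exact sequence
$$1\longrightarrow\Inn(W)\rtimes P\longrightarrow G\longrightarrow\Z_2^k\times\prod_{i=1}^b(\Z/m_{e_i}\Z)^\times/\{\pm1\}\longrightarrow1 .$$
Every element of $G$ has a unique expression
$$\iota\circ\tau_p\circ\hat\theta_1^{\,\epsilon_1}\cdots\hat\theta_k^{\,\epsilon_k}\circ\hat\delta_{e_1,j_1}\cdots\hat\delta_{e_b,j_b},$$
where $\iota\in\Inn(W)$, $p\in P$, $\epsilon_i\in\{0,1\}$, and $j_i$ is prime to $m_{e_i}$ with $0<j_i<m_{e_i}/2$.
\end{theorem}

\begin{proof}
Consider the homomorphism
$$G\to\prod_BG(W_B)/\Inn(W_B),\qquad\phi\mapsto([\phi_B])_B .$$
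Its target is the finite group in the statement, by \eqref{bridge} and Proposition \ref{block}. Its kernel is $N$ by Corollary \ref{restrict}, and $N=\Inn(W)\rtimes P$ by Lemma \ref{kernel}. For $\theta\in G(W_B)$, the image of $\hat\theta$ is $[\theta]$ in the coordinate $B$ and is trivial in the others. So the homomorphism is onto, and the displayed products of the $\hat\theta_i$ and $\hat\delta_{e_i,j_i}$ represent each coset of $N$ exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The semidirect decomposition is Lemma \ref{split}. The elements of $G$ with every $j_i=1$ form the preimage of $\Z_2^k$. This is a normal subgroup of index $\prod_i\bigl(\varphi(m_{e_i})/2\bigr)$, where $\varphi$ is Euler's function. It is the product, with unique factorization, of $\Inn(W)$, the groups $L_s,R_s\leq C(s)$, and the groups $\langle\hat\theta_i\rangle$. If $\theta_i=\tau_{e,D}$, then $\langle\hat\theta_i\rangle$ is a copy of $C(e)=\langle z_e\rangle$, acting by conjugation on one side of $e$.
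\end{proof}

The corollaries follow quickly. By Theorem \ref{exact}, $P$ embeds in $\Out(W)$ with finite index, and the finitely presented group $\Inn(W)\rtimes P$ has finite index in $\Aut(W)$. With Lemma \ref{free} this proves Corollary \ref{c3}. The group $P$ is infinite exactly when some $F_s^\pm$ has at least two free factors, that is, when some cut vertex has degree at least $3$. This is Corollary \ref{c1}. Corollary \ref{c2} is Proposition \ref{block} combined with Lemma \ref{split}.

\begin{remark}
Theorem \ref{exact} also gives the order of $\Out(W)$ when it is finite. If $\sv$ is $2$-connected, the order is $2^k|\Diag(W)|$; for example, $k=1$ for two triangles with a common edge. If $\sv$ is a path with $r\geq2$ edges, then $|P|=2^{2r-3}$ and the order is $2^{r-3}|\Diag(W)|\prod_e\varphi(m_e)$. For these two examples the counts closing Section 5 of the 2003 preprint version of \cite{Ba} are too large by a factor of $2$. This does not affect Theorem \ref{main} or its corollaries.
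\end{remark}

\end{document}
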